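\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calG}{\mathcal{G}}

\title{Aspherical hypersurfaces with hyperbolic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 2$ we construct closed aspherical smooth hypersurfaces in $\R^{n+1}$ whose fundamental groups are word-hyperbolic. They admit Riemannian metrics of non-positive curvature.

The proof rests on a theorem of Lefschetz type. In a suitable closed non-positively curved manifold with word-hyperbolic fundamental group, an arbitrarily sparse system of orthogonal totally geodesic hypersurfaces virtually carries all the integral homology below the middle dimension.
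\end{abstract}

\maketitle

\section*{Introduction}
The most familiar negatively curved manifolds, the closed orientable surfaces of genus at least two, are usually drawn inside $\R^3$. Their relatives in high dimension come with no such picture. The classical examples are obtained from arithmetic lattices, directly or through operations like branched covering \cite{GT} and strict hyperbolization \cite{CD, O}, and these procedures say little about how the resulting manifolds can sit in Euclidean space.

Immersions present no difficulty. By a theorem of Sullivan \cite{Su}, every closed hyperbolic manifold has a stably parallelizable finite cover, and such a cover immerses in codimension one. Bustamante -- Reyes -- Riolo \cite{BRR} have recently given a strict hyperbolization that respects the stable tangent bundle. Embeddings are more demanding: a closed hypersurface splits the sphere into two domains, and this imposes global conditions on its cohomology ring that the tangent bundle does not see.

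Aspherical hypersurfaces do exist in all dimensions, for instance the products of circles and orientable surfaces of positive genus. In dimension at least three these contain flat tori, so we are led to the following problem.

\begin{quest} \label{main:quest}
Does $\R^{n+1}$ contain a closed aspherical hypersurface with word-hyperbolic fundamental group, for every $n\geq 2$?
\end{quest}

Here a \emph{closed hypersurface} of $\R^{n+1}$ is a compact connected smoothly embedded $n$-manifold without boundary. It is \emph{aspherical} if its universal cover is contractible. We write \emph{word-hyperbolic} for hyperbolic in the sense of Gromov \cite{G}.

For $n\leq 4$ one gets a positive answer by mirroring a compact right-angled hyperbolic polytope along its facets, as we recall in Section \ref{M:subsection}. This method stops at $n=4$. There are no such polytopes in higher dimension \cite{PV}, and a word-hyperbolic right-angled Coxeter group is never a virtual Poincar\'e duality group of dimension $n\geq 5$ \cite{JS}. We know of no example with $n\geq 5$ in the literature. We answer Question \ref{main:quest} in all dimensions.

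\begin{teo} \label{main:teo}
For every $n\geq 2$ there are infinitely many closed aspherical hypersurfaces $M\subset \R^{n+1}$ with word-hyperbolic fundamental group, no two of which are homotopy equivalent. Each admits a Riemannian metric of non-positive sectional curvature.
\end{teo}

This metric is of course not the induced one. The examples can be described by a single equation.

\begin{cor}
For every $n\geq 2$ there is a real polynomial in $n+1$ variables whose zero set is a closed aspherical $n$-manifold with word-hyperbolic fundamental group.
\end{cor}
\begin{proof}
Every closed hypersurface of $\R^{n+1}$ is isotopic to a non-singular real algebraic one \cite[Section 14.1]{BCR}.
\end{proof}

We obtain $M$ by mirroring a compact manifold with right-angled corners $W$, which replaces the missing polytope. Two things are needed. The facets of $W$ must be spread out, so that $\pi_1(M)$ is word-hyperbolic. The cohomology of $W$ must vanish above the middle dimension, so that $M$ embeds. Our second result says that these requirements are compatible.

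\begin{teo} \label{Lefschetz:teo}
For every $n\geq 1$ there is a closed, stably parallelizable, non-positively curved Riemannian $n$-manifold $X$ with word-hyperbolic fundamental group and with the following property. For every $\rho>0$, some finite cover $X'$ contains finitely many closed embedded totally geodesic hypersurfaces such that:
\begin{enumerate}
\item any two distinct lifts of these hypersurfaces to the universal cover either meet orthogonally or lie at distance at least $\rho$;
\item their union $\Sigma$ satisfies $H_q(X',\Sigma;\Z)=0$ for all $q<n/2$.
\end{enumerate}
\end{teo}

\subsection*{Summary of the paper}
In Section \ref{construction:section} we work with a class of branched covers of the $n$-torus that we call \emph{origamis}. We prove in Theorem \ref{mirrors:teo} that every origami with word-hyperbolic fundamental group has the property stated in Theorem \ref{Lefschetz:teo}. Each coordinate of an origami is a circle-valued Morse--Bott function. We unwrap these functions one at a time and choose the hypersurfaces among the components of their fibres.

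In Section \ref{X:subsection} we build an origami $X$ with word-hyperbolic fundamental group in every dimension. In Section \ref{W:subsection} we cut a finite cover of $X$ to get $W$, and we embed $W$ in $\R^{n+1}$. In Section \ref{M:subsection} we mirror $W$ and prove Theorem \ref{main:teo}. Section \ref{questions:section} discusses related work and what remains open.

All homology groups have integer coefficients unless otherwise stated.

\section{The construction} \label{construction:section}

\subsection{Origamis} \label{origamis:subsection}
Let $L_1,\ldots,L_n$ be positive integers. An \emph{origami} of dimension $n$ is a closed smooth $n$-manifold $X$, possibly disconnected, equipped with a smooth map
$$(x_1,\ldots,x_n)\colon X \longrightarrow \R/L_1\Z\times\cdots\times\R/L_n\Z$$
and, for all $j<k$, with a compact set $B_{jk}\subset X$ that is the zero set of a smooth complex function $w_{jk}$ defined in a neighbourhood of it. We require the following at every point $p\in X$:
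\begin{itemize}
\item the pairs $\{j,k\}$ with $p\in B_{jk}$ are disjoint;
\item for each such pair, $x_j(p)$ and $x_k(p)$ are integers, and near $p$ we have
$$w_{jk}^2=\big(x_j-x_j(p)\big)+i\big(x_k-x_k(p)\big);$$
\item these functions $w_{jk}$, together with the $x_l$ whose index lies in none of these pairs, form a chart at $p$.
\end{itemize}
The name is borrowed from square-tiled surfaces. Components and finite covers of origamis are origamis. Covers are allowed to be disconnected. We call the indices $1,\ldots,n$ \emph{colours}.

We equip $X$ with a Riemannian metric. Pick a smooth convex function $\eta\colon \R\to\R$ that is constant near $-\infty$ and is the identity on $[s_0,\infty)$, with $s_0$ very negative. Start with the tensor $\sum dx_l^2$. Near each $B_{jk}$, writing $w=w_{jk}$, replace the term $dx_j^2+dx_k^2=4|w|^2|dw|^2$ with
$$e^{\eta(\log 4|w|^2)}|dw|^2.$$
The exponent is smooth and subharmonic. The result is therefore locally a product of lines and non-positively curved surfaces, and so it is non-positively curved. Each $x_k$ is 1-Lipschitz because $\eta(s)\geq s$. Covers of $X$ carry the lifted metric.

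A \emph{wall of colour $k$}, in $X$ or in any cover of $X$, is a component of the set $\{x_k\in\Z+\frac12\}$. It has a neighbourhood that is a metric product with normal coordinate $x_k$, so it is totally geodesic and cooriented. Two distinct walls that meet have different colours and are orthogonal.

The unit cubes of the torus lift to a cubulation of $X$. The link of a vertex is a join of 8-cycles and 0-spheres, hence a flag complex. So if $X$ is connected, its universal cover $\widetilde X$ is both a Hadamard manifold and a CAT(0) cube complex. The walls of $\widetilde X$ are the hyperplanes of this complex. Each is convex and separates $\widetilde X$ into two half-spaces, and the complement of all the walls has components of uniformly bounded diameter. Distances always refer to the Riemannian metric.

\subsection{Deep covers and sparse walls} \label{deep:subsection}
A connected origami is \emph{word-hyperbolic} if its fundamental group is. Two subsets of $\widetilde X$ are \emph{$\rho$-close} if they are joined by a path of length at most $\rho$. A connected origami $X$ is \emph{$\rho$-deep} if any two disjoint $\rho$-close walls of $\widetilde X$ have disjoint images in $X$. In that case any two distinct $\rho$-close walls have distinct images.

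\begin{lemma} \label{deep:lemma}
A word-hyperbolic origami has a connected $\rho$-deep finite cover for every $\rho$.
\end{lemma}
\begin{proof}
The group $\Gamma=\pi_1(X)$ is word-hyperbolic and acts properly and cocompactly on a CAT(0) cube complex. By Agol \cite{A} and Haglund -- Wise \cite{HW}, its quasiconvex subgroups are closed in the profinite topology. By Minasyan \cite{Min}, the same then holds for their double cosets. Wall stabilizers are quasiconvex.

Let $F,F'$ be disjoint walls of $\widetilde X$. The set $\{\gamma\in\Gamma : F\cap\gamma F'\neq\emptyset\}$ is a finite union of double cosets of their stabilizers, and it does not contain the identity. Hence it misses some normal subgroup of finite index. There are finitely many $\Gamma$-orbits of $\rho$-close pairs $F,F'$, so one normal subgroup works for all of them.
\end{proof}

A set of walls in a cover of $X$ is \emph{$\rho$-sparse} if, in the universal cover of each component, any two $\rho$-close lifts of these walls intersect. The rest of Section \ref{construction:section} is devoted to the following theorem.

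\begin{teo} \label{mirrors:teo}
Let $X$ be a word-hyperbolic origami of dimension $n$ and let $\rho>0$. Some connected finite cover $X'$ contains a $\rho$-sparse set of walls whose union $\Sigma$ satisfies $H_q(X',\Sigma)=0$ for $2q<n$.
\end{teo}

We fix $\rho$ and assume by Lemma \ref{deep:lemma} that $X$ is $\rho$-deep.

\subsection{Strata and counters} \label{strata:subsection}
We argue by induction on the colours, and this requires a stronger statement.

Let $\mu$ be a set of disjoint pairs of colours, and let $I$ be a set of colours that lie in none of these pairs. In any cover of $X$, these data define the \emph{stratum}
$$Y=\bigcap_{\{j,k\}\in\mu}B_{jk}\ \cap\ \bigcap_{l\in I}\big\{x_l\in\Z+\tfrac12\big\}.$$
Let $J$ be the set of the remaining colours, which we call the \emph{colours of $Y$}. The stratum is a possibly empty submanifold of dimension $|J|$, and it is transverse to the walls with colour in $J$. The whole manifold is a stratum.

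Given a set of walls with union $A$, let $A_J$ be the union of those whose colour lies in $J$. We say that $Y$ is \emph{good} for this set of walls if
$$H_q(Y,Y\cap A_J)=0\qquad\text{for } 2q<\dim Y.$$
From now on we abbreviate $H_q(U,U\cap A_J)$ as $H_q(U,A_J)$.

Let $\calH$ be the set of walls of $X$. The \emph{type} of a wall in a cover of $X$ is its image in $\calH$. Fix distinct odd primes $m_1,\ldots,m_n$. For each colour $u$, the intersection numbers with the walls define a regular cover $E_u\to X$ with group $(\Z/m_u)^{\calH}$. For every $h\in\calH$ this cover carries a \emph{counter} $c_{u,h}$ with values in $\Z/m_u$. The counter is locally constant away from the walls of type $h$, and it increases by one when such a wall is crossed in the positive direction. On a wall of type $h$ we give it the value that it has on the negative side. The deck transformation $g=(g_h)$ adds $g_h$ to $c_{u,h}$.

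For a cover $Z\to X$ and $0\leq t\leq n$ we set
$$Z^{(t)}=Z\times_X E_{t+1}\times_X\cdots\times_X E_n.$$
A wall of type $h$ in $Z^{(t)}$ is \emph{marked} if $c_{u,h}=0$ on it for all $u>t$.

\begin{prop} \label{induction:prop}
For every $t=0,\ldots,n$ there are a finite cover $X_t\to X$ and a $\rho$-sparse set $\calS_t$ of walls of $X_t$ with colours at most $t$, such that every stratum of $X_t^{(t)}$ with colours in $\{1,\ldots,t\}$ is good for the set of marked walls lying over $\calS_t$.
\end{prop}

When $t=n$ we have $X_n^{(n)}=X_n$ and all the walls are marked, so any component of $X_n$ proves Theorem \ref{mirrors:teo}. When $t=0$ we take $X_0=X$ and $\calS_0=\emptyset$. We now suppose that $X_{t-1}$ and $\calS_{t-1}$ are given, and we construct $X_t$ and $\calS_t$.

\subsection{Unwrapping} \label{unwrapping:subsection}
Set
$$Z=X_{t-1}\times_X E_t,\qquad \widehat Z=Z^{(t)}=X_{t-1}^{(t-1)}.$$
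An \emph{old wall} is a wall of $Z$ that lies over $\calS_{t-1}$ and has $c_{t,h}=0$, where $h$ is its type. In what follows, the word ``marked'' refers to the counters with $u>t$. Let $A\subset\widehat Z$ be the union of the marked walls lying over old walls. The induction hypothesis says that all the strata of $\widehat Z$ with colours smaller than $t$ are good for these walls.

We pull back $Z$ and $\widehat Z$ along $\R\to\R/L_t\Z$, so that $x_t$ becomes a proper real function. A \emph{level} is a number in $\Z+\frac12$. We write $Z[a]$ and $Z[a,b]$ for the preimages of a level and of an interval, and similarly for $\widehat Z$. Translations by multiples of $L_t$ preserve all the structure.

For a subspace $U$ of the unwrapped $\widehat Z$ we define
$$\bH(U)=\bigoplus_Y\ \bigoplus_{2q<\dim Y}H_q(Y\cap U,A_J),$$
where $Y$ ranges over the finitely many strata whose set of colours $J$ has maximum $t$. The group $V_a=\bH(\widehat Z[a])$ is finitely generated. It is the direct sum of the groups $\bH(S)$, as $S$ ranges over the walls of colour $t$ at level $a$.

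Battista -- Martelli \cite{BM} control the topology of cyclic covers by unwrapping a circle-valued Morse function that has only critical points of middle index, so that a single fibre generates in low degree. The next lemma is a relative homological form of this mechanism.

\begin{lemma} \label{flow:lemma}
Let $Y$ be a stratum with $\max J=t$, and let $a$ be a level. For $a'\in\{a,a+1\}$ and $2q<\dim Y$ we have
$$H_q\big(Y[a,a+1],\,Y[a']\cup A_J\big)=0.$$
\end{lemma}
\begin{proof}
We treat $a'=a$, the other case being symmetric. The only possible critical value of $x_t$ on $Y[a,a+1]$ is the integer $c=a+\frac12$. The critical set $B$ is the disjoint union of the sets $Y[c]\cap B_{kt}$ with $k\in J\setminus\{t\}$. Near it we have $x_t-c=\operatorname{Im} w_{kt}^2$.

Away from $B$, the coordinate field $\partial/\partial x_t$ is well defined along $Y$ and is tangent to $Y$ and to $A_J$. Its flow presents $Y[a,c]$ and $Y[c,a+1]$ as mapping cylinders over $Y[c]$. The map $Y[a]\to Y[c]$ is one-to-one over the complement of $B$ and two-to-one over $B$. The two flow lines that end at a point of $B$ are distinguished by the sign of $\operatorname{Re} w_{kt}$, so the double cover of $B$ is trivial. Therefore $Y[a,a+1]$ is obtained up to homotopy by attaching $B\times[0,1]$ to $Y[a]$ along $B\times\{0,1\}$, compatibly with $A_J$. By excision, the group in the statement is $H_{q-1}(B,A_J)$.

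Now $Y[c]\cap B_{kt}$ is a union of components of a stratum with colours $J\setminus\{k,t\}$, and it meets no wall of colour $k$. This stratum is good, and $2(q-1)<\dim Y-2$. So the group vanishes.
\end{proof}

We will use two consequences. First, if $U$ is a component of $\widehat Z[a,a+1]$, then $\bH(U)$ is generated by the walls of $U$ at level $a$, and also by those at level $a+1$. Second, by excision and the exact sequences of triples, for any stack $U$ of consecutive unit slabs and any level $a$ in it, the map $V_a\to\bH(U)$ is onto. This remains true if the slabs are reglued by homeomorphisms that preserve the strata and the sets $A_J$.

\subsection{Moves} \label{moves:subsection}
We would like to kill the group $\bH$ by selecting walls of colour $t$ at distant levels. The difficulty is that a wall may come close to an old wall without crossing it, and then sparseness forbids us to select it. The counters are there to solve this problem.

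A wall of $Z[a]$ of type $s$ is \emph{clean} if $c_{t,h}=2$ on it for every $h\in\calH$ disjoint from $s$. Note that these counters are constant on the wall.

For a type $s$ of colour $t$, consider the subgroup
$$G_s=\big\{g\in(\Z/m_t)^{\calH} : g_h=0 \text{ whenever } h\cap s\neq\emptyset\big\}.$$
A \emph{twist} is a homeomorphism of $Z[a]$ that acts, for each $s$, as some deck transformation in $G_s$ on the union of the walls of type $s$. Twists have the following properties.
\begin{itemize}
\item They form a group and they cover the identity of $X_{t-1}$.
\item Every wall of $Z[a]$ is the image of a clean one under some twist.
\item They preserve the trace of the old walls on $Z[a]$. Indeed an old wall that meets a wall of type $s$ has a type $h$ that meets $s$, and $G_s$ does not change $c_{t,h}$.
\item They lift to $\widehat Z[a]$, acting trivially on the factors $E_u$ with $u>t$. The lifts preserve the strata, the marked walls, and the sets $A_J$.
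\end{itemize}

We allow two \emph{moves} at a level $a$:
\begin{enumerate}
\item cut along $Z[a]$ and reglue by a twist $g$, attaching the point $y$ of the upper piece to the point $g(y)$ of the lower piece;
\item select one clean wall of $Z[a]$.
\end{enumerate}
A \emph{program} $\omega$ consists of levels
$$\tfrac12=a_0<a_1<\cdots<a_r<b,$$
with all the gaps bigger than $\rho$, and of one move at each of $a_1,\ldots,a_r$. We call $b$ its \emph{end}. By performing the twists on $Z[a_0,b]$ and $\widehat Z[a_0,b]$ we get manifolds $Z_\omega$ and $\widehat Z_\omega$. Let $Q_\omega$ be the quotient of $\bH(\widehat Z_\omega)$ by the images of the groups $\bH(S)$, where $S$ ranges over the marked walls that lie over selected walls.

\begin{lemma} \label{program:lemma}
There is a program $\omega$ with $Q_\omega=0$ and with end $b\equiv a_0 \pmod{L_t}$.
\end{lemma}
\begin{proof}
The map $V_{a_0}\to Q_\omega$ is onto for every program. Since $V_{a_0}$ is a finitely generated abelian group, we can choose $\omega$ so that the kernel is maximal with respect to inclusion. Let $b$ be its end and set $Q=Q_\omega$.

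An \emph{extension} of $\omega$ is a program $\omega'$ with end $b'\geq b$, obtained by adding zero or more moves at levels $\geq b$. The inclusion $\widehat Z_\omega\subset\widehat Z_{\omega'}$ induces a map $Q\to Q_{\omega'}$, which is an isomorphism by maximality. We identify all these groups. It suffices to prove that $Q=0$, because the congruence can then be arranged by increasing $b$.

\smallskip
\emph{Step 1: if an extension has end $b'$, then $\bH(S)$ maps to zero in $Q$ for every marked wall $S$ at level $b'$.}

Fix a level $a$. Every extension with end $b'\equiv a\pmod{L_t}$ gives a homomorphism
$$\varphi\colon V_a\cong V_{b'}\longrightarrow Q.$$
Let $\Phi$ be the set of these homomorphisms, and let $D$ be the subgroup of $\operatorname{Hom}(V_a,Q)$ that they generate. We may extend further by selecting any clean wall at level $b'$, and this does not change $Q$. Therefore
\begin{equation} \label{clean:eqn}
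\text{every element of $D$ kills $\bH(S)$ if $S$ is marked and lies over a clean wall.}
\end{equation}

The group $R=\bH(\widehat Z[a,\infty))$ is a quotient of $V_a$, so $\operatorname{Hom}(R,Q)$ is a finitely generated subgroup of $\operatorname{Hom}(V_a,Q)$. Let $P>\rho$ be a multiple of $L_t$. Translation by $P$ induces an endomorphism $\theta$ of $R$. It is onto because $V_{a+P}$ generates $R$, and hence it is an automorphism.

Take $\varphi\in\Phi$, coming from an extension with end $b'$, and take a twist $g$. Extend further by performing $g$ at level $b'$, with an arbitrarily large end $b''$ and no other moves. The part above $b'$ is a copy of $\widehat Z[a,a+b''-b']$. Its group $\bH$ maps to $Q$, and on the bottom level this map is $\varphi g_*$. Letting $b''\to\infty$ we find that $\varphi g_*\in\operatorname{Hom}(R,Q)$. Taking $b''=b'+P$ we find that
$$(\varphi g_*)\,\theta\in\Phi.$$

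With $g$ the identity, this shows that $D\subset\operatorname{Hom}(R,Q)$ and $D\theta\subset D$. The ascending chain $D\subset D\theta^{-1}\subset D\theta^{-2}\subset\cdots$ stabilizes, so $D\theta=D$. For an arbitrary twist $g$ we now have $(\varphi g_*)\theta\in D\theta$, and hence $\varphi g_*\in D$.

Every marked wall at level $a$ is of the form $g(S)$, for some twist $g$ and some marked wall $S$ lying over a clean one. Applying \eqref{clean:eqn} to $\varphi g_*$, we see that $\varphi$ kills $\bH(g(S))$. This completes Step 1.

\smallskip
\emph{Step 2: $Q=0$.}

Consider the extensions of $\omega$ with no additional moves. They give compatible maps $\bH(\widehat Z[b,b'])\to Q$ for all $b'\geq b$. Call a wall $S$ of colour $t$ at a level $\geq b$ \emph{essential} if $\bH(S)$ has non-zero image in $Q$. By Step 1, no marked wall is essential.

Suppose that $Q\neq 0$. Since $V_b$ generates $Q$, there is an essential wall $S_0$ at level $b$. Given an essential wall $S_j$ at level $b+j$, let $U$ be the component of $\widehat Z[b+j,b+j+1]$ that contains it. The walls of $U$ at level $b+j+1$ generate $\bH(U)$, so one of them is essential, and we call it $S_{j+1}$.

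Some type $s$ occurs infinitely often in the sequence $S_0,S_1,\ldots$ The interiors of the unit slabs contain no wall of colour $t$. So from one occurrence of $s$ to the next, every counter $c_{u,s}$ with $u>t$ increases by exactly one. The moduli $m_u$ are pairwise coprime, and hence at some occurrence all these counters vanish. That wall is both marked and essential, a contradiction.
\end{proof}

\subsection{Closing up} \label{closing:subsection}
We can now complete the induction.

\begin{proof}[Proof of Proposition \ref{induction:prop}]
Take $\omega$ as in Lemma \ref{program:lemma}, and glue the two ends of $Z_\omega$ by translation. Twists cover the identity, so the result $X_t$ is a finite cover of $X_{t-1}$. The manifold $X_t^{(t)}$ is obtained in the same way from $\widehat Z_\omega$. The pieces of the old walls fit together into walls of $X_t$, which we still call old. Let $\calS_t$ consist of these and of the selected walls.

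We check that $\calS_t$ is $\rho$-sparse. Suppose that $F$ and $S$ are disjoint $\rho$-close lifts of walls in $\calS_t$. Since $X$ is $\rho$-deep, their types $h$ and $s$ are disjoint. The two walls are not both old, because $\calS_{t-1}$ is $\rho$-sparse. They are not both selected: they would be lifts of distinct selected walls, whose levels differ by more than $\rho$ in $\R/(b-a_0)\Z$, while the level function is 1-Lipschitz.

So we may assume that $F$ is old and that $S$ was selected at some level $a$. A path of length at most $\rho$ from $F$ to $S$ projects into the slab of levels $[a-\rho,a+\rho]$, where no twist was performed and the counter $c_{t,h}$ is defined. The path meets no wall of type $h$ other than $F$, again because $X$ is $\rho$-deep. We have $c_{t,h}=0$ on $F$, so $c_{t,h}\in\{0,1\}$ on $S$. This is impossible, since $S$ is clean and $m_t\geq 3$.

It remains to check the strata of $X_t^{(t)}$. If all the colours of a stratum are smaller than $t$, then $x_t$ is constant on each of its components. Each component is thus a copy of one in $\widehat Z$, with the same trace of $A_J$, and the stratum is good.

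Let $Y$ be a stratum with $\max J=t$, and let $2q<\dim Y$. Each level set $Y[a]$ is a union of components of a good stratum of dimension $\dim Y-1$. Hence
\begin{equation} \label{level:eqn}
H_{q-1}(Y[a],A_J)=0.
\end{equation}
The exact sequence
$$H_q(Y\cap\widehat Z_\omega,A_J)\longrightarrow H_q(Y,A_J)\longrightarrow H_{q-1}(Y[a_0],A_J)$$
shows that its first map is onto. Let $T$ be the intersection of $Y$ with the marked walls that lie over selected walls. Since $Q_\omega=0$, the first map in the exact sequence
$$H_q(T,A_J)\longrightarrow H_q(Y,A_J)\longrightarrow H_q(Y,A_J\cup T)\longrightarrow H_{q-1}(T,A_J)$$
is onto as well. The last group vanishes by \eqref{level:eqn}, because $T$ is a union of components of level sets. So $H_q(Y,A_J\cup T)=0$ and $Y$ is good.
\end{proof}

This also proves Theorem \ref{mirrors:teo}.

\section{The manifolds} \label{manifolds:section}

\subsection{The manifold $X$} \label{X:subsection}
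We now supply the origamis to which Theorem \ref{mirrors:teo} applies.

\begin{prop} \label{X:prop}
There is a stably parallelizable word-hyperbolic origami in every dimension $n\geq 1$.
\end{prop}

Together with Theorem \ref{mirrors:teo}, this gives Theorem \ref{Lefschetz:teo}. For $n=1$ we take the circle. We suppose that $N_0$ is such an origami of dimension $n$, with universal cover $\widetilde N$, and we build one of dimension $n+1$.

We use the following case of the combination theorem of Bestvina -- Feighn \cite{BF}, see also \cite{K}. Consider a finite graph of word-hyperbolic groups with quasi-isometrically embedded edge groups. If the pointwise stabilizers of all sufficiently long segments in the Bass--Serre tree are trivial, then the fundamental group is word-hyperbolic.

\subsubsection{The status of an element}
Let $N_1\to N_0$ be a connected $\rho$-deep finite cover, with $\rho$ to be chosen, and let $\calH$ now denote the set of walls of $N_1$. Let $N\to N_1$ be the cover associated with the kernel of $\pi_1(N_1)\to H_1(N_1;\Z/2)$.

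The preimage $H_h\subset N$ of a wall $h\in\calH$ is null-homologous modulo 2. It is therefore the zero set of a smooth function $f_h\colon N\to(-1,1)$ that equals $\pm(x_k-a)$ near each component of $H_h$, where $k$ is the colour of $h$ and $a$ is the value of $x_k$ on it.

The preimage of $h$ in $\widetilde N$ is a disjoint union of walls. We call the components of its complement \emph{pages}. Walls and pages are the vertices of a bipartite tree $T_h$, on which $\pi_1(N)$ acts. The \emph{status} at $h$ of a non-trivial element $\gamma\in\pi_1(N)$ is:
\begin{itemize}
\item \emph{crossing}, if $\gamma$ fixes no vertex of $T_h$;
\item \emph{parallel}, if $\gamma$ fixes a wall of $T_h$;
\item \emph{positive} or \emph{negative} in the remaining case, according to the sign of $f_h$ on the unique page fixed by $\gamma$.
\end{itemize}

\begin{lemma} \label{status:lemma}
If $\rho$ is large enough, every non-trivial $\gamma\in\pi_1(N)$ fixes at most one wall in each $T_h$. Moreover the number of $h\in\calH$ at which $\gamma$ is crossing is more than twice the number at which it is parallel.
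\end{lemma}
\begin{proof}
Since $\widetilde N$ is Gromov hyperbolic, parallel geodesics lie within some uniform distance $\delta$ of each other. A $\gamma$-invariant wall is closed and convex, so it contains an axis of $\gamma$. The $\gamma$-invariant walls are therefore pairwise $\delta$-close, and they all meet a common ball of radius $\delta$. Their number is bounded by a constant $\kappa$ that depends only on $N_0$. If $\rho\geq\delta$ they have distinct images in $N_1$, which is the first assertion.

Let $\Delta$ bound the diameters of the components of the complement of all the walls in $\widetilde N$. A geodesic segment that meets no wall transversely can be pushed off the walls that contain it, so its length is at most $\Delta$. Hence a segment of length $(2\kappa+1)(\Delta+1)$ on an axis of $\gamma$ meets at least $2\kappa+1$ walls transversely. If $\rho$ exceeds this length, these walls have distinct images $h\in\calH$. For each such $h$ the axis traces a line in $T_h$ along which $\gamma$ translates, so $\gamma$ is crossing at $h$.
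\end{proof}

We fix such a $\rho$.

\subsubsection{Adding a dimension}
Let $\calG$ be a finite connected directed graph with two incoming and two outgoing edges at each vertex. Let each vertex $v$ have a label $h(v)\in\calH$. For each $v$ we take a copy $C_v$ of the cross
$$\big\{w\in\C : |\operatorname{Re} w^2|<1,\ |\operatorname{Im} w^2|\leq\tfrac12\big\},$$
and we write $w^2=\sigma+i\tau$. The boundary of the cross consists of four arcs, one in each quadrant, which we call \emph{ports}. We assign the two ports with $\tau=\frac12$ to the outgoing edges and the two with $\tau=-\frac12$ to the incoming ones. Gluing the ports along the edges of $\calG$, matching the values of $\sigma$, we get an open orientable surface $\Omega$. It is parallelizable. The map $(\sigma,\tau)\colon \Omega\to(-1,1)\times\R/\Z$ is a local diffeomorphism away from the centres of the crosses.

Let $\beta\colon[-\frac12,\frac12]\to[0,1]$ be smooth, equal to 1 near 0, and equal to 0 near the endpoints. We define $N^+\subset N\times\Omega$ by the equation
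$$\sigma=\beta(\tau)\,f_{h(v)}\qquad\text{on } N\times C_v.$$
This is a compact regular level set of a smooth function, because $d(\sigma-\beta f_{h(v)})$ can only vanish at $w=0$, and 0 is a regular value of $f_{h(v)}$. So $N^+$ is a closed stably parallelizable manifold of dimension $n+1$. We call its projection to $N$ the \emph{fold}.

The fold and $\tau$ give a map $N^+\to N\times\R/\Z$, which is a local diffeomorphism away from the sets $H_{h(v)}\times\{0\}$. Near such a set we have
$$w^2=\pm(x_k-a)+i\tau.$$
Where the sign is negative we correct it by using $i\bar w$ in place of $w$. The colour $k$ lies in no pair at these points, since $a$ is not an integer. So $N^+$ is an origami with coordinates $(2x_1,\ldots,2x_n,2\tau)$, once all the complex functions are multiplied by $\sqrt2$.

The manifold $N^+$ is a graph of spaces over $\calG$. The vertex spaces are the \emph{blocks} $U_v=N^+\cap(N\times C_v)$, and the edge spaces are copies of $N$, one over each port. The block $U_v$ is a mapping cylinder over its \emph{spine}
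$$K_v=U_v\cap\{\tau=0\}=\big\{(p,w) : w^2=f_{h(v)}(p)\big\}.$$
The spine consists of four \emph{sheets} glued along $H_{h(v)}$. Two are positive: they are copies of $\{f_{h(v)}\geq0\}$ and lie over the real half-axes. Two are negative: they are copies of $\{f_{h(v)}\leq0\}$ and lie over the imaginary half-axes. The copy of $N$ over a port is sent homeomorphically to the union of the two sheets that bound its quadrant. So each port has one sheet of each sign, and it is determined by these two sheets.

The spine is also the union of two copies of $N$ along $H_{h(v)}$. In the corresponding graph of groups, the edge groups are quasiconvex, and by Lemma \ref{status:lemma} no non-trivial element fixes two adjacent edges of the Bass--Serre tree. Hence $\pi_1(U_v)$ is word-hyperbolic. The fold retracts $U_v$ onto each of its boundary components, so their fundamental groups embed quasi-isometrically in $\pi_1(U_v)$.

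\subsubsection{Surviving paths}
Let $\gamma\in\pi_1(N)$ be non-trivial. Consider a path in $\calG$, which may traverse the edges in either direction. We say that it \emph{survives} for $\gamma$ if, at each vertex $v$ that it passes through, it enters and leaves by distinct ports and one of the following holds:
\begin{itemize}
\item the status of $\gamma$ at $h(v)$ is parallel;
\item the status of $\gamma$ at $h(v)$ is positive or negative, and the two ports share a sheet of that sign.
\end{itemize}
Given the entry port, there are therefore no exits if the status is crossing, three if it is parallel, and one otherwise.

\begin{lemma} \label{survive:lemma}
Let $g\in\pi_1(N^+)$ be non-trivial and fix a segment of positive length in the Bass--Serre tree. Then its image $\gamma\in\pi_1(N)$ under the fold is non-trivial, and the segment projects to a path in $\calG$ that survives for $\gamma$.
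\end{lemma}
\begin{proof}
The fold is injective on the edge groups, so $\gamma\neq1$. Consider two consecutive edges of the segment, meeting at a vertex over $v$, and write $h=h(v)$.

The universal cover of $K_v$ consists of walls and pages, which form a bipartite tree $T$. Each of the two edges corresponds to a lift of the copy of $N$ determined by some port. This lift gives a $g$-invariant subtree of $T$, and the fold maps the subtree isomorphically and equivariantly onto $T_h$. Call the two subtrees $T'$ and $T''$. Such a subtree is determined by its port and by any one of its vertices. If it contains a page, it contains all the adjacent walls.

The subtrees $T'$ and $T''$ share at most one page. Otherwise they would share two pages adjacent to a common wall, so they would have the same port, and the two edges would coincide. Thus $T'\cap T''$ contains no line. It follows that $g$ has a fixed vertex in $T$, and hence one in each of $T'$ and $T''$.

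The element $g$ fixes at most one wall of $T$. If it fixed two, it would fix two adjacent to a common page, and then $\gamma$ would fix two walls of $T_h$, against Lemma \ref{status:lemma}.

Suppose that $g$ fixes a wall. Then $\gamma$ is parallel at $h$. Every other fixed vertex is a page adjacent to this wall, so the wall belongs to both $T'$ and $T''$. Hence their ports are distinct.

Suppose that $g$ fixes no wall. Then it fixes a single page, which belongs to both $T'$ and $T''$. The ports are distinct, and they share the sheet that contains the image of this page. The sign of that sheet is the status of $\gamma$ at $h$.
\end{proof}

\begin{lemma} \label{random:lemma}
There are a labelled graph $\calG$ and an integer $\ell$ such that no path passing through $\ell$ vertices survives for any non-trivial $\gamma$.
\end{lemma}
\begin{proof}
We use the Lov\'asz Local Lemma in the following form. Suppose that finitely many events are determined by independent random variables. Suppose also that, for each event, the probabilities of all the events sharing a variable with it, itself included, have sum at most $\frac14$. Then with positive probability no event occurs. This is \cite[Lemma 5.1.1]{AS} with weights equal to twice the probabilities.

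Free groups are residually finite, so for every $\ell$ the rose with two directed loops has a connected finite cover $\calG$ of girth bigger than $\ell+1$. Choose the labels independently and uniformly in $\calH$.

The non-trivial elements of $\pi_1(N)$ have at most $4^{|\calH|}$ distinct status functions. For each such function, and each non-backtracking path passing through $\ell$ vertices, consider the event that the path survives. It depends only on the labels of these $\ell$ vertices, which are distinct.

Fix a status function, and suppose that it has $r$ crossing values and $p$ parallel values. Given the entry port at a vertex, the expected number of exits is
$$1-\frac{r-2p}{|\calH|}\ \leq\ \lambda:=1-\frac1{|\calH|}$$
by Lemma \ref{status:lemma}. The rule is symmetric under reversing the path. Now fix a vertex $v$, its position along the path, and the port by which the path enters it. Summing over the continuations in both directions, we see that these events have total probability at most $\lambda^\ell$.

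So all the events involving $v$ have total probability at most $4^{|\calH|}\cdot4\ell\lambda^\ell$. Those sharing a vertex with a given event have total probability at most $4^{|\calH|+1}\ell^2\lambda^\ell$, which is smaller than $\frac14$ when $\ell$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{X:prop}]
Build $N^+$ from the graph of Lemma \ref{random:lemma}. It is a connected stably parallelizable origami. By Lemma \ref{survive:lemma}, the segments of length $\ell+1$ in the Bass--Serre tree have trivial pointwise stabilizers. So $\pi_1(N^+)$ is word-hyperbolic, and the induction is complete.
\end{proof}

\subsection{The manifold $W$} \label{W:subsection}
Let $X$ be given by Proposition \ref{X:prop}. Its universal cover is Gromov hyperbolic, so we can choose $\rho$ large enough that $\widetilde X$ contains no isometrically embedded Euclidean disc of radius $\rho/2^{n+1}$. Let $X'$ and $\Sigma$ be given by Theorem \ref{mirrors:teo} for this $\rho$.

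We cut $X'$ along $\Sigma$ and let $W$ be a component of the result. It is a compact stably parallelizable manifold with right-angled corners. Each facet inherits a colour from the wall that contains it, and facets of the same colour are disjoint. By excision and Lefschetz duality,
$$H^j(W)\cong H_{n-j}(W,\partial W)=0\qquad\text{for } 2j>n.$$

\begin{prop} \label{embedding:prop}
Let $W$ be a compact connected stably parallelizable manifold of dimension $n\geq5$, possibly with corners. If $H^j(W)=0$ for $2j>n$, then $\operatorname{int}(W)\times\R$ embeds in $\R^{n+1}$.
\end{prop}
\begin{proof}
Since $W$ is orientable and $H^n(W)=0$, its boundary is not empty. Let $P$ be $W\times[0,1]$ with its corners rounded. It is parallelizable, its boundary is connected, and the map $\pi_1(\partial P)\to\pi_1(P)$ is onto.

Attach 2-handles to $P$ along disjoint circles that normally generate $\pi_1(\partial P)$. The map $\pi_1(\mathrm{SO}(n-1))\to\pi_1(\mathrm{SO}(n+1))$ is onto, so we can frame the handles in such a way that a parallelization of $P$ extends. The resulting manifold $P'$ is parallelizable, and both $P'$ and $\partial P'$ are simply connected. The cohomology is unchanged in degrees $j\geq3$, so we still have $H^j(P')=0$ for $2j>n$.

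We now apply a theorem of Smale \cite[Section 6]{Sm}: a compact simply connected manifold of dimension at least six, with simply connected boundary, has a handle decomposition with $b_q+e_q+e_{q-1}$ handles of index $q$. Here $b_q$ is the rank of $H_q$ and $e_q$ is the minimal number of generators of its torsion. By the universal coefficient theorem, $P'$ has a decomposition with no handles of index bigger than $n/2$.

Take a corresponding Morse function, maximal on $\partial P'$, and a gradient-like field. The union $K$ of the descending manifolds of the critical points is compact, and it is a finite union of submanifolds of dimension at most $n/2$. The downward flow embeds $P'$ into any given neighbourhood of $K$.

A connected parallelizable manifold with non-empty boundary immerses in the Euclidean space of the same dimension \cite{H}. Since $n/2+n/2<n+1$, a generic small perturbation of an immersion $P'\to\R^{n+1}$ is injective on $K$. It is then an embedding on a neighbourhood of $K$. Hence $P'$ embeds in $\R^{n+1}$, and so does $P$.
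\end{proof}

\subsection{The manifold $M$} \label{M:subsection}
Let $W$ be a compact connected manifold with right-angled corners. Suppose that its facets are coloured with $c$ colours, all of which occur, so that facets of the same colour are disjoint. By doubling along the facets of each colour in turn we get a closed connected manifold $M$, tessellated by $2^c$ copies of $W$. The order of the colours does not matter. We say that $M$ is obtained by \emph{mirroring} $W$; see \cite{D} for the general theory and \cite[Section 1.1]{BM} for the case of polytopes.

\begin{prop} \label{hyperbolic:prop}
If $W$ is the manifold cut out of $X'$ in Section \ref{W:subsection}, then $M$ has a Riemannian metric of non-positive curvature and $\pi_1(M)$ is word-hyperbolic.
\end{prop}
\begin{proof}
The metric of $W$ is a product near its facets and corners, so it induces a smooth non-positively curved metric on $M$. By the Flat Plane Theorem \cite[Theorem III.H.1.5]{BH}, it suffices to show that $\widetilde M$ contains no isometrically embedded Euclidean plane.

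The universal cover $\widetilde W$ is the closure of a component of the complement of the lifts of $\Sigma$ in $\widetilde X$. It is an intersection of half-spaces, and so it is convex. The space $\widetilde M$ is tessellated by convex copies of $\widetilde W$, called \emph{chambers}. These are permuted simply transitively by the group generated by the reflections in the facets of one of them. Reflections in facets that meet commute.

Suppose that $\Pi\subset\widetilde M$ is a flat plane. Pick $p\in\Pi$ and identify a chamber containing $p$ with $\widetilde W$. Let $F_1,\ldots,F_q$ be the facets of $\widetilde W$ at distance at most $\rho/2$ from $p$. By sparseness, the walls of $\widetilde X$ that contain them meet pairwise. So they have distinct colours and $q\leq n$. These walls and $\widetilde W$ are pairwise intersecting convex subcomplexes of the cubical subdivision of $\widetilde X$. By the Helly property of CAT(0) cube complexes \cite{R}, they have a common point. Hence the reflections $r_1,\ldots,r_q$ in these facets commute.

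A path of length at most $\rho/2$ starting at $p$ folds to a path in $\widetilde W$ that touches no other facet. So the ball of radius $\rho/2$ about $p$ in $\widetilde M$ is contained in the $2^q$ images of $\widetilde W$ under $\langle r_1,\ldots,r_q\rangle$. It is divided into chambers by the $q$ totally geodesic hypersurfaces fixed by the $r_j$.

Each of these hypersurfaces meets $\Pi$ in a possibly empty affine subspace. Any disc in $\Pi$ therefore contains a disc of half the radius that lies on one closed side of it. After $q$ such steps we find a Euclidean disc of radius $\rho/2^{n+1}$ inside a single chamber, and hence inside $\widetilde X$. This contradicts the choice of $\rho$.
\end{proof}

The last ingredient is the folklore observation that doubling does not increase the codimension.

\begin{lemma} \label{double:lemma}
Let $V$ be a smooth manifold with boundary, not necessarily compact, and let $DV$ be its double. Then $DV\times\R$ embeds in $\operatorname{int}(V)\times\R$.
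\end{lemma}
\begin{proof}
Add an open collar to $V$ to get a manifold $U\cong\operatorname{int}(V)$. Write $V=\{f\geq0\}$, where $f\colon U\to\R$ has 0 as a regular value. Then $DV$ is diffeomorphic to the regular level set $\{(p,y) : y^2=f(p)\}$ in $U\times\R$. Its normal bundle is trivial, and a tubular neighbourhood gives the embedding.
\end{proof}

We apply the lemma at each step of the mirroring, after deleting the facets of the colours not yet used. It shows that $M\times\R$ embeds in $\operatorname{int}(W)\times\R$.

\begin{proof}[Proof of Theorem \ref{main:teo}]
For $n\geq5$ we take $W$ as in Section \ref{W:subsection}. By Proposition \ref{hyperbolic:prop}, the manifold $M$ is non-positively curved, hence aspherical, and $\pi_1(M)$ is word-hyperbolic. It embeds in $\R^{n+1}$ by Proposition \ref{embedding:prop} and Lemma \ref{double:lemma}.

For $n=2,3,4$ we take $W$ to be a right-angled hyperbolic pentagon, dodecahedron, or 120-cell. We give two disjoint facets the same colour, and every other facet a colour of its own. Then $M$ is a closed hyperbolic manifold, and it embeds in $\operatorname{int}(W)\times\R\cong\R^{n+1}$.

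It remains to produce infinitely many examples. In all cases some colour appears on at least two facets of $W$. For $n\geq5$ this follows from Stokes' theorem: the closed form $\bigwedge_{l\neq k}dx_l$ has non-zero integral on each facet of colour $k$, and it vanishes on the other facets. If we double along such a colour last, then $M=DV$, where $V$ is connected, $\operatorname{int}(V)\times\R$ embeds in $\R^{n+1}$, and $\partial V=\partial_0V\sqcup\partial_1V$ with both parts non-empty.

The double $V'$ of $V$ along $\partial_1V$ has the same three properties by Lemma \ref{double:lemma}, and $DV'$ is a double cover of $DV$. By iterating we get connected covers of $M$ of every degree $2^j$ that embed in $\R^{n+1}$. A closed orientable aspherical manifold of dimension at least two with word-hyperbolic fundamental group has positive simplicial volume \cite{Mi}. The simplicial volume is a homotopy invariant and is multiplicative under covers, so it distinguishes these hypersurfaces.
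\end{proof}

\section{Related results and open questions} \label{questions:section}
The idea of removing flats by branching along subcomplexes of codimension two goes back to Gromov \cite{G}, and it was used by Brady \cite{B} for a product of three graphs. In Section \ref{X:subsection} the branch loci vary from sheet to sheet, and this freedom is what allows the induction to run in every dimension. No arithmetic lattice enters the construction. The finite covers come from the separability theorems of \cite{A,HW,Min}.

Theorem \ref{Lefschetz:teo} has the same form as the Lefschetz hyperplane theorem for an ample divisor with normal crossings. The manifold $W$ plays the role of an affine variety, whose cohomology vanishes above the middle dimension \cite{AF}. Our conclusion concerns only homology, and this is why Proposition \ref{embedding:prop} begins by killing the fundamental group.

For $n\geq5$ our metrics have many flat tangent planes, and we do not know whether the same manifolds admit metrics of negative curvature.

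\begin{quest}
Is there, for every $n$, a closed hypersurface in $\R^{n+1}$ that admits a metric of negative sectional curvature? Is there one that admits a metric of constant curvature $-1$?
\end{quest}

By Proposition \ref{embedding:prop} and Lemma \ref{double:lemma}, for the second question it would suffice to find a compact stably parallelizable hyperbolic $n$-manifold with right-angled corners whose integral cohomology vanishes in degrees above $n/2$.

The manifold $M$ is obtained from a finite cover of $X$ by cutting and mirroring, so it need not be commensurable with $X$.

\begin{quest}
Which closed aspherical $n$-manifolds with word-hyperbolic fundamental group have a finite cover that embeds in $\R^{n+1}$? Does every closed hyperbolic 3-manifold have one?
\end{quest}

\end{document}
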